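\documentclass[twoside, final]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{subsection}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{remark*}{Remark}

\def\pa{\partial}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Sph{\mathbb{S}}
\def\cX{\mathcal{X}}
\def\cN{\mathcal{N}}
\def\cY{\mathcal{Y}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\wto{\rightharpoonup}

\begin{document}

\title[Vortex scattering and rigidity]{Scattering and Rigidity in $L^2$ for
Spherical Vortex Solutions to Mass Critical Nonlinear Schr\"odinger Equations}
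\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the focusing, mass critical nonlinear Schr\"odinger equation on
$\RR^n$, $n\geq 2$, with spherical vortex data in $L^2$. Every solution whose
mass is at most that of the vortex ground state is shown to be global and to
scatter, except for the ground state standing waves and their pseudoconformal
images. The main step holds at arbitrary mass: a forward global spherical
vortex solution without radiation has finite energy, and this energy is zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A solution to the mass critical nonlinear Schr\"odinger equation
\begin{equation}
\label{eq:nls}
i\pa_t v+\Delta v+F(v)=0,\qquad F(v)=|v|^{4/n}v,
\end{equation}
on $\RR^n$ is said to \emph{scatter} forward in time if it exists for all
large $t$ and $e^{-it\Delta}v(t)$ converges in $L^2$ as $t\to+\infty$.
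Backward scattering is defined in the same way. We take $n\geq2$, and allow
$v$ to have values in a finite dimensional complex inner product space $V$.
Throughout,
\begin{equation}
\label{eq:energy}
q=2+\frac4n,\qquad E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1q\|u\|_{L^q}^q .
\end{equation}

Let $G\subset SO(n)$ be a compact group, transitive on $\Sph^{n-1}$, and let
$\pi$ be a unitary representation of $G$ on $V$, not necessarily irreducible.
Following Marzuola and Taylor \cite{MT}, we call the elements of
\begin{equation}
\label{eq:L2pi}
L^2_\pi=\{u\in L^2(\RR^n,V)\ :\ u(gx)=\pi(g)u(x),\ \forall\, g\in G\}
\end{equation}
\emph{spherical vortices}. We assume $L^2_\pi\neq0$, and set
$H^1_\pi=H^1\cap L^2_\pi$. The simplest examples are radial functions and the
planar vortices $\psi(r)e^{i\ell\theta}$. By \cite[\S2.3]{MT}, the Weinstein
functional attains its supremum
\begin{equation}
\label{eq:W}
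\cW(\pi)=\sup_{0\neq u\in H^1_\pi}\
\frac{\|u\|_{L^q}^q}{\|u\|_{L^2}^{4/n}\|\nabla u\|_{L^2}^2}.
\end{equation}
By a \emph{ground state} we mean a maximizer $Q$ normalized so that
$-\Delta Q+Q=F(Q)$. All ground states have the same norm, written
\begin{equation}
\label{eq:Qpi}
\|Q_\pi\|_{L^2}=\Bigl(\frac{q}{2\cW(\pi)}\Bigr)^{n/4}.
\end{equation}
A ground state $Q$ gives two families of solutions that fail to scatter in at
least one time direction. These are the standing waves
\begin{equation}
\label{eq:soliton}
v(t,x)=e^{ia^2t}a^{n/2}Q(ax),\qquad a>0,
\end{equation}
and their pseudoconformal images, defined for $t<T$ or for $t>T$,
\begin{equation}
\label{eq:pc}
v(t,x)=\Bigl(\frac{a}{|t-T|}\Bigr)^{n/2}
\exp\Bigl(\frac{i|x|^2}{4(t-T)}-\frac{ia^2}{t-T}\Bigr)\,
Q\Bigl(\frac{ax}{|t-T|}\Bigr).
\end{equation}

Extending work of Weinstein \cite{W} and of Fibich and Gavish \cite{FG}, it is
proved in \cite[\S4]{MT} that data $v_0\in H^1_\pi$ with
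$\|v_0\|_{L^2}<\|Q_\pi\|_{L^2}$ give global solutions, which scatter if also
$|x|v_0\in L^2$. The possibility of a theory in $L^2_\pi$ is raised there and
left open.

The existing $L^2$ theory concerns the mass of the ordinary radial ground
state $Q_1$. For scalar solutions, scattering below that mass was proved for
radial data in \cite{KTV,KVZ}, and in general by Dodson \cite{D1}. At that
mass, Merle \cite{Me} classified finite time blowup in $H^1$, radial global
$H^1$ solutions were treated in \cite{KLVZ,LZ2}, and Dodson \cite{D2} obtained
the classification in $L^2$ for $2\leq n\leq 15$. The profile of a vortex
solves a radial equation with a repulsive inverse square potential. For such
potentials and $n\geq3$, Liu \cite{Liu1} has recently proved scattering in
$L^2$, without symmetry, again below $\|Q_1\|_{L^2}$. However,
$\|Q_\pi\|_{L^2}>\|Q_1\|_{L^2}$ as soon as $\pi$ has no invariant vector, and
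the ratio can be arbitrarily large (Remark \ref{r:size}). Here we cover the
full range of masses up to and including that of $Q_\pi$.

\begin{main-theorem}
Let $n\geq2$, and let $v$ be a maximal solution to \eqref{eq:nls} with initial
data $v_0\in L^2_\pi$.
\begin{enumerate}
\item[(a)] If $\|v_0\|_{L^2}\leq m<\|Q_\pi\|_{L^2}$, then $v$ is global,
scatters in both time directions, and
$\|v\|_{L^q(\RR\times\RR^n)}\leq C(n,\pi,m)$.

\item[(b)] If $\|v_0\|_{L^2}=\|Q_\pi\|_{L^2}$, then either $v$ is global and
scatters in both time directions, or $v$ is given by \eqref{eq:soliton} or
\eqref{eq:pc}, for some ground state $Q$.

\item[(c)] Let $\|v_0\|_{L^2}$ be arbitrary. If $v$ exists for all large $t$
and
\begin{equation}
\label{eq:NR}
e^{-it_k\Delta}v(t_k)\wto0\ \text{ weakly in } L^2,\ \text{ for some sequence }
t_k\to+\infty,
\end{equation}
then $v(t)\in H^1_\pi$ and $E(v(t))=0$, for all $t$ in the lifespan of $v$.
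\end{enumerate}
\end{main-theorem}

To our knowledge, (b) is new even for scalar radial solutions when $n\geq16$,
and (c) is new for such solutions in every dimension. We say that a solution
satisfying \eqref{eq:NR} has \emph{no radiation}. The closest precedents for
(c) are the additional regularity results of \cite{KTV,KVZ,LZ1}, which concern
radial solutions that are almost periodic modulo scaling in both time
directions. Part (c) uses one time direction and no compactness.

Parts (a) and (b) follow from (c) by concentration compactness. In contrast to
\cite{D2}, we need neither modulation theory, nor long time Strichartz
estimates, nor nondegeneracy of the ground state. The idea behind (c) is the
following. If $v$ had variance $O(T)$ at a late time $T$, the pseudoconformal
conservation law would give $E(e^{i|x|^2/4T}v(0))=O(1/T)$. This use of that law
is familiar from the theory of minimal mass blowup. In $L^2$ the variance may
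be infinite. But when there is no radiation, we show that the excess is carried
by waves that stay away from the origin during $[0,T]$. We subtract these
waves, and show that what remains obeys an approximate pseudoconformal law.
Estimating the energy of a solution minus a rough linear wave goes back to
Bourgain \cite{Bo}. Propagating outgoing waves to the future and incoming waves
to the past is a device we take from \cite{Tao,KTV,KVZ}.

We now describe the contents of the remaining sections. Section
\ref{sec:ground} determines the ground states. Each is a product
$\psi(r)Y(\omega)$, with a unique positive profile $\psi$. The same argument
answers the open question posed in \cite[\S2.4]{MT}. Section \ref{sec:ext}
gives Strichartz estimates outside a ball that do not depend on the dynamics
inside it. Section \ref{sec:norad} proves (c), together with a version for
finite time blowup, and Section \ref{sec:main} deduces (a) and (b). An appendix
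records the local theory and the concentration compactness argument in the form
we need.

\begin{remark*}
The proof uses the decay of spherical vortices as $|x|\to\infty$. It does not
apply to the axial vortices of \cite[\S3]{MT}, which have no such decay along
the axis.
\end{remark*}

\section{Vortex Ground States}
\label{sec:ground}

We first write spherical vortices as functions on a half-line, and then use
this description to identify the ground states.

\subsection{Reduction to the half-line}
\label{sec:half}

Let $\cY$ be the space of maps $Y:\Sph^{n-1}\to V$ with
$Y(g\omega)=\pi(g)Y(\omega)$. Such a map is smooth and is determined by its
value at one point, so $\cY$ is finite dimensional. (It is isomorphic to the
space $V_0$ of \cite{MT}.) The number $(Y(\omega),Y'(\omega))_V$ does not
depend on $\omega$, and defines an inner product on $\cY$. The operator
$A=-\Delta_{\Sph}$ is self-adjoint on $\cY$, and each of its eigenvalues is an
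eigenvalue of $-\Delta_\Sph$ on scalar functions. We denote the smallest one by
\begin{equation}
\label{eq:ell}
\mu^2=\ell(\ell+n-2),\qquad \ell\in\{0,1,2,\dots\},
\end{equation}
and its eigenspace by $\cY_\ell$.

We regard $u\in L^2_\pi$ as a function $r\mapsto u(r)\in\cY$. In particular
$|u|$ is radial. For $u\in H^1_\pi$,
\begin{equation}
\label{eq:kin}
\|\nabla u\|_{L^2}^2=|\Sph^{n-1}|\int_0^\infty
\Bigl(|u'(r)|^2+\frac{(Au(r),u(r))}{r^2}\Bigr)r^{n-1}\,dr.
\end{equation}
The map
\begin{equation}
\label{eq:flat}
u^\flat(r)=|\Sph^{n-1}|^{1/2}\,r^{(n-1)/2}u(r)
\end{equation}
is unitary from $L^2_\pi$ onto $L^2((0,\infty),\cY)$, and for $r>0$,
\begin{equation}
\label{eq:B}
(\Delta u)^\flat=\Bigl(\pa_r^2-\frac{B}{r^2}\Bigr)u^\flat,\qquad
B=A+\frac{(n-1)(n-3)}4 .
\end{equation}

We will also use the operators
\begin{equation}
\label{eq:J}
J=x+2it\nabla=e^{it\Delta}\,x\,e^{-it\Delta}
=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t},\qquad J_1=r+2it\pa_r.
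\end{equation}
If $u$ is equivariant under $\pi$, then $Ju$ is equivariant under the tensor
product of $\pi$ with the standard representation on $\CC^n$. So
\eqref{eq:flat}--\eqref{eq:B} apply to $Ju$, with another matrix $B$, and
\begin{equation}
\label{eq:Jflat}
(Ju)^\flat=\omega\,J_1u^\flat
+\frac{2it}{r}\Bigl(\nabla_\omega-\frac{n-1}2\,\omega\Bigr)u^\flat .
\end{equation}
Here $\nabla_\omega$ is bounded, since $\dim\cY<\infty$.

\subsection{The form of the extremizers}
\label{sec:form}

For the moment, allow a general power $1<p<(n+2)/(n-2)$. Let $u\in H^1_\pi$ be
an extremizer of any of the three kinds studied in \cite{MT}: a minimizer of
$\|\nabla u\|_{L^2}^2+\lambda\|u\|_{L^2}^2$ at fixed $L^{p+1}$ norm, a
minimizer of the energy at fixed mass, or a maximizer of the Weinstein
functional. In each case $u$ minimizes $\|\nabla u\|_{L^2}$ among elements of
$H^1_\pi$ with the same modulus.

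Choose a unit vector $Y_0\in\cY_\ell$, and put $\psi(r)=|u(r)|$. Since
$|\psi'|\leq|u'|$ and $A\geq\mu^2$, formula \eqref{eq:kin} shows that
$\psi Y_0\in H^1_\pi$ and $\|\nabla(\psi Y_0)\|_{L^2}\leq\|\nabla u\|_{L^2}$.
Thus equality holds, and $\psi Y_0$ is also an extremizer. Its Euler--Lagrange
equation is
\begin{equation}
\label{eq:ode}
\psi''+\frac{n-1}{r}\psi'-\frac{\mu^2}{r^2}\psi-\lambda\psi+K\psi^p=0,
\qquad r>0,
\end{equation}
with real constants $\lambda,K$. A zero of $\psi\geq0$ would be a double zero,
forcing $\psi\equiv0$. So $\psi>0$, and we may write $u(r)=\psi(r)Y(r)$ with
$|Y(r)|=1$. Then $|u'|^2=(\psi')^2+\psi^2|Y'|^2$, and equality of the two
gradient norms gives $Y'=0$ and $(AY,Y)=\mu^2$. This proves the following.

\begin{proposition}
\label{p:form}
For any $\pi$, each extremizer $u\in H^1_\pi$ of the three kinds above has the
form $u(r\omega)=\psi(r)Y(\omega)$, with $\psi>0$ on $(0,\infty)$ and $Y$ a
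unit vector in $\cY_\ell$.
\end{proposition}

In particular $u(r)$ and $u'(r)$ are always linearly dependent, so the question
in \cite[\S2.4]{MT} has a negative answer.

We return to $p=1+4/n$. By \eqref{eq:W}--\eqref{eq:Qpi},
\begin{equation}
\label{eq:GN}
E(u)\geq\frac12\Bigl(1-\frac{\|u\|_{L^2}^{4/n}}{\|Q_\pi\|_{L^2}^{4/n}}\Bigr)
\|\nabla u\|_{L^2}^2,\qquad u\in H^1_\pi .
\end{equation}
Suppose $u\neq0$, $\|u\|_{L^2}\leq\|Q_\pi\|_{L^2}$, and $E(u)\leq0$. Then both
sides of \eqref{eq:GN} vanish, and $u$ is a maximizer in \eqref{eq:W}. Its
Euler--Lagrange equation is $-\Delta u+\lambda u=KF(u)$, with
\[
\lambda=\frac2n\,\frac{\|\nabla u\|_{L^2}^2}{\|u\|_{L^2}^2}>0,\qquad
K=\frac q2\,\frac{\|\nabla u\|_{L^2}^2}{\|u\|_{L^q}^q}=1 .
\]
Rescaling to make $\lambda=1$, we obtain the next statement.

\begin{lemma}
\label{l:zero}
If $u\in H^1_\pi$, $0<\|u\|_{L^2}\leq\|Q_\pi\|_{L^2}$, and $E(u)\leq0$, then
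$u(x)=a^{n/2}Q(ax)$ for some $a>0$ and some ground state $Q$.
\end{lemma}

\subsection{Uniqueness of the profile}
\label{sec:unique}

The following result makes the list in part (b) of the Main Theorem explicit.
Uniqueness of the profile is due to Kwong \cite{Kw} for $\ell=0$, and to
Mizumachi \cite{Mi} for $n=2$. For $\ell\geq1$ we use the Pohozaev argument of
Shioji and Watanabe \cite{SW}.

\begin{proposition}
\label{p:unique}
There is a positive function $\psi_\ell$, depending only on $n$ and $\ell$,
such that the ground states in $H^1_\pi$ are exactly the functions
$\psi_\ell(r)Y(\omega)$ with $Y\in\cY_\ell$, $|Y|=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:form} and \eqref{eq:kin}, it suffices to show that
\eqref{eq:ode}, with $\lambda=K=1$, has only one positive solution with
$\psi Y\in H^1$. By \cite{Kw} we may assume $\ell\geq1$. Elliptic regularity
shows that $\psi$ is bounded, and that $\psi,\psi'$ decay exponentially. At the
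regular singular point $r=0$ we then have $\psi\sim cr^\ell$ and
$\psi'=O(r^{\ell-1})$, with $c>0$. The constant $c$ determines $\psi$, since
$r^{-\ell}\psi$ solves a Volterra integral equation with initial value $c$.

Set $\alpha=2(n-1)/(p+3)$, $\beta=\alpha(p-1)$,
$\nu=\mu^2+\alpha(n-2-\alpha)$, and $\eta=r^\alpha\psi$. Then
\[
r^\beta\eta''+\frac\beta2r^{\beta-1}\eta'-(\nu r^{\beta-2}+r^\beta)\eta+\eta^p=0 .
\]
Hence the function
\[
\cJ=\frac12r^\beta(\eta')^2-\frac12(\nu r^{\beta-2}+r^\beta)\eta^2
+\frac{\eta^{p+1}}{p+1}
\]
satisfies
\begin{equation}
\label{eq:poh}
\cJ'=\frac12r^{\beta-3}\bigl((2-\beta)\nu-\beta r^2\bigr)\eta^2 .
\end{equation}
It tends to $0$ at both ends of $(0,\infty)$, and $\cJ'$ can only change sign
from positive to negative. So $\cJ>0$.

Suppose $\psi_1,\psi_2$ are two solutions, with $c_1<c_2$. Put
$\rho=\psi_2/\psi_1$ and $Z=\rho^2\cJ_1-\cJ_2$. Then $\rho(0+)>1$, $Z(0+)=0$,
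and \eqref{eq:ode} and \eqref{eq:poh} give
\[
(r^{n-1}\psi_1^2\rho')'=r^{n-1}\psi_1^{p+1}(\rho-\rho^p),\qquad
Z'=2\rho\rho'\cJ_1 .
\]
By the first identity, $\rho'<0$ near $0$, and if $\rho'$ has a first zero
$r_*$, then $\rho(r_*)<1$. At such a point
$Z=(\rho^2-\rho^{p+1})\eta_1^{p+1}/(p+1)>0$, whereas the second identity gives
$Z(r_*)<0$. So $\rho'<0$ everywhere. Then $Z$ decreases strictly from $0$, while
the boundedness of $\rho$ gives $Z(\infty)=0$. This is a contradiction.
\end{proof}

\begin{remark}
\label{r:size}
As in \cite[\S2.3]{MT}, formula \eqref{eq:kin} shows that $\|Q_\pi\|_{L^2}$
increases strictly with $\ell$. Also, the bound
$r^{n-1}|u|^2\leq C\|u\|_{L^2}\|\nabla u\|_{L^2}$, H\"older's inequality, and
$\mu\|u/r\|_{L^2}\leq\|\nabla u\|_{L^2}$ give
$\cW(\pi)\leq C_n\,\mu^{-2(n-1)/n}$. Thus
$\|Q_\pi\|_{L^2}^2\geq c_n\ell^{\,n-1}$.
\end{remark}

\section{Exterior Estimates}
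\label{sec:ext}

In this section and the next, $v$ is a solution to \eqref{eq:nls} in $L^2_\pi$,
with $\|v\|_{L^2}\leq m$. The number $m$ is arbitrary, and implicit constants
may depend on $n$, $\pi$ and $m$, but not otherwise on $v$. By \eqref{eq:B},
$w=v^\flat$ solves
\begin{equation}
\label{eq:w}
(i\pa_t+\pa_r^2)w=\Bigl(\frac{B}{r^2}-U\Bigr)w,\qquad
U=|v|^{4/n}=c_n\,r^{-2(n-1)/n}|w|^{4/n}.
\end{equation}
We treat this as a linear equation in one space dimension. At each time,
H\"older's inequality gives
\begin{equation}
\label{eq:U}
\|U\|_{L^1(\rho,\infty)}\lesssim\rho^{-1}\quad(\rho>0),\qquad
\|rU\|_{L^{n/2}(1,\infty)}\lesssim1 .
\end{equation}
For $0<\kappa\leq1$, we can cut $r^{-1}$ and $rU$ at height $\kappa$ and write,
on $(1,\infty)$,
\begin{equation}
\label{eq:Usplit}
r^{-1}+rU=\Theta_1+\Theta_2,\qquad \|\Theta_1\|_{L^1}\lesssim\kappa^{-n},\quad
\|\Theta_2\|_{L^\infty}\leq2\kappa .
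\end{equation}
The bounds \eqref{eq:U}--\eqref{eq:Usplit} use only that $|v|$ is radial and
bounded in $L^2$.

For functions on $I\times\RR$, with $I$ a time interval, set
\[
\cX=L^\infty_tL^2_r\cap L^4_tL^\infty_r,\qquad
\cN=L^1_tL^2_r+L^{4/3}_tL^1_r .
\]
We write $\cX_\rho$, $\cN_\rho$ for the same spaces over $I\times(\rho,\infty)$.
The one dimensional Strichartz estimates say that
\begin{equation}
\label{eq:str1}
\|z\|_{\cX}\lesssim\|z(t_0)\|_{L^2}+\|(i\pa_t+\pa_r^2)z\|_{\cN},\qquad t_0\in I.
\end{equation}
If $\sigma$ is a bounded function and $D=-i\pa_r$, then $\sigma(D)z$ obeys the
same bound. This follows from the homogeneous estimate, its dual, and the
Christ--Kiselev lemma \cite{CK}.

\subsection{A kernel bound}

We will use the following nonstationary phase estimate three times.

\begin{lemma}
\label{l:kernel}
Let $L\geq1$ and $|\sigma^{(k)}(\xi)|\leq C_k(L+|\xi|)^{-k}$ for all $k\geq0$.
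Let $K(t,x)$ be the convolution kernel of $e^{it\pa_r^2}\sigma(D)$. Suppose
$d>0$ and, for all $\xi\in\supp\sigma$,
\begin{equation}
\label{eq:nonstat}
|x-2t\xi|\gtrsim d+|t|(L+|\xi|).
\end{equation}
Then $|\pa_x^kK(t,x)|\lesssim_{k,N}L^{k+1}(Ld)^{-N}$ whenever $N\geq k+2$.
\end{lemma}

\begin{proof}
We have
$\pa_x^kK=(2\pi)^{-1}\int e^{i(x\xi-t\xi^2)}(i\xi)^k\sigma(\xi)\,d\xi$, an
oscillatory integral. By \eqref{eq:nonstat}, the $j$-th $\xi$-derivative of
$(x-2t\xi)^{-1}$ is $O(d^{-1}(L+|\xi|)^{-j})$. After $N$ integrations by parts
the integrand is $O(d^{-N}(L+|\xi|)^{k-N})$.
\end{proof}

\subsection{Strichartz estimates outside a ball}

The next lemma has no boundary condition at $r=1$, and involves $L^2$ norms
only at the two ends of the time interval. Its proof follows the pattern of the
incoming/outgoing arguments in \cite{Tao,KTV}; see also \cite{Liu2}. For
exterior control of blowup solutions see \cite{KK} and \cite{Z}. The latter
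also absorbs the nonlinear term over nested regions.

\begin{lemma}
\label{l:ext}
Given $C_0$, there exist $\tau_0\in(0,1]$ and $C$ with the following property.
Let $I=[t_1,t_2]$, $|I|\leq\tau_0$, and let $z\in C(I,L^2(1,\infty))$ solve
$(i\pa_t+\pa_r^2)z=H$ for $r>1$. Assume $H\in\cN_1$, and
\[
|H|\leq\Theta|z|+H_0,\qquad \sup_{t\in I}\|\Theta(t)\|_{L^1(1,\infty)}\leq C_0 .
\]
Then $\|z\|_{\cX_2}\leq CS$, where
\[
S=\|z(t_1)\|_{L^2(1,\infty)}+\|z(t_2)\|_{L^2(1,\infty)}
+\|H_0\|_{\cN_1}+\|z\|_{L^\infty(I,H^{-1}(1,2))}.
\]
\end{lemma}

\begin{proof}
Let $1\leq\rho<\rho'\leq2$ and $\delta=\rho'-\rho$. We first show that, for an
absolute constant $N_0$,
\begin{equation}
\label{eq:nest}
\|z\|_{\cX_{\rho'}}\leq C\|H\|_{\cN_\rho}+C\delta^{-N_0}S .
\end{equation}
Take a smooth cutoff $0\leq\chi\leq1$, equal to $0$ for $r\leq\rho+\delta/4$
and to $1$ for $r\geq\rho+\delta/2$, with $\chi^{(k)}=O(\delta^{-k})$. On the
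whole line,
\[
(i\pa_t+\pa_r^2)(\chi z)=\chi H+\gamma,\qquad \gamma=2\pa_r(\chi'z)-\chi''z .
\]
Write $1=\sigma_-+\sigma_0+\sigma_+$, with $\sigma_0\in C_0^\infty$ and
$\sigma_\pm$ smooth and supported in $\pm\xi\geq1$. Express
$\sigma_+(D)(\chi z)$ by the Duhamel formula based at $t_2$, and the other two
pieces by the Duhamel formula based at $t_1$. By \eqref{eq:str1}, the data and
the source $\chi H$ contribute at most $CS+C\|H\|_{\cN_\rho}$. Since
$\|\gamma(t)\|_{H^{-2}}\lesssim\delta^{-N_0}S$, the source $\sigma_0(D)\gamma$
is $O(\delta^{-N_0}S)$ in $L^\infty_tL^2_r$.

In the two remaining terms, $\gamma(s,r')$ is paired with the kernel
$K(t-s,r-r')$ of $e^{i(t-s)\pa_r^2}\sigma_\pm(D)$. Our choice of base points
gives $(t-s)\xi\leq0$ on $\supp\sigma_\pm$. For $r\geq\rho'$ and
$r'\in\supp\chi'$ we have $r-r'\geq\delta r/4$. So Lemma \ref{l:kernel} applies
with $L=1$ and $d=\delta r$, and these terms are $O(\delta^{-N_0}r^{-4}S)$
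pointwise, if $N_0$ is large enough. This proves \eqref{eq:nest}.

As $H\in\cN_1$, \eqref{eq:nest} shows that $\|z\|_{\cX_{3/2}}<\infty$. By
H\"older's inequality,
\[
\|H\|_{\cN_\rho}\leq C_0|I|^{1/2}\|z\|_{\cX_\rho}+S .
\]
Choose $\tau_0$ so that $CC_0\tau_0^{1/2}\leq2^{-N_0-1}$, and put
$\rho_k=3/2+2^{-k-1}$. Then
\[
\|z\|_{\cX_{\rho_k}}\leq2^{-N_0-1}\|z\|_{\cX_{\rho_{k+1}}}+C2^{kN_0}S .
\]
Iterating from $\rho_0=2$ gives the lemma.
\end{proof}

To check the hypothesis $H\in\cN_1$ we use the following fact, valid for
equivariant $H$ and bounded $I$:
\begin{equation}
\label{eq:embed}
H\in L^{q'}(I\times\RR^n)\ \Longrightarrow\ H^\flat\in\cN_1 .
\end{equation}
Indeed, $4/3\leq q'<2$, so $b(t)=\|H^\flat(t)\|_{L^{q'}(1,\infty)}$ is bounded
by $C\|H(t)\|_{L^{q'}}$ and lies in $L^{4/3}(I)$. The part of $H^\flat(t)$
where $|H^\flat|>b(t)$ has $L^1$ norm at most $b(t)$, and the rest has $L^2$
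norm at most $b(t)$.

Since $F(v)\in L^{q'}$ on compact time intervals, we may apply Lemma
\ref{l:ext} to \eqref{eq:w}, with $\Theta=Cr^{-2}+U$. After subdividing $I$,
we get the following.

\begin{corollary}
\label{c:ext}
On each compact interval $I$ of length at most $1$ in the lifespan of $v$, we
have $\|w\|_{\cX_2}\lesssim1$.
\end{corollary}

We also need to mix one dimensional and $n$ dimensional norms.

\begin{corollary}
\label{c:mixed}
Let $|I|\leq1$, and let $z$ be the Duhamel solution to
$(i\pa_t+\Delta)z=H_1+H_2$ with $z(t_0)\in L^2$. Assume $z(t_0)$, $H_1$, $H_2$
are equivariant under a fixed representation, and $H_2=0$ for $|x|<2$. Then
\begin{equation}
\label{eq:mixed}
\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^q_{t,x}}+\|z^\flat\|_{\cX_2}
\lesssim\|z(t_0)\|_{L^2}+\|H_1\|_{L^{q'}_{t,x}}+\|H_2^\flat\|_{\cN_2}.
\end{equation}
If the right side is finite, then $z\in C(I,L^2)$, and $\|z(t)\|_{L^2}^2$ is
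absolutely continuous, with derivative $2\Im(H_1+H_2,z)$.
\end{corollary}

\begin{proof}
For $H_1=H_2=0$, use the usual Strichartz estimate, and Lemma \ref{l:ext} with
$H=Br^{-2}z^\flat$. Duality and the Christ--Kiselev lemma then give
\eqref{eq:mixed}. The last assertions hold for sources in $L^1_tL^2_x$, and
follow in general by approximation.
\end{proof}

\section{Solutions Without Radiation}
\label{sec:norad}

Fix smooth radial functions $\theta,\tilde\theta\geq0$ with
$\theta^2+\tilde\theta^2=1$, such that $\theta=1$ for $|x|\leq1/2$ and
$\theta=0$ for $|x|\geq1$. Part (c) of the Main Theorem will be obtained by
rescaling the following estimate.

\begin{proposition}
\label{p:key}
Given $m<\infty$, there exist $\tau>0$ and $C<\infty$ such that every solution
$v$ in $L^2_\pi$ on $[-\tau,\infty)$, with $\|v\|_{L^2}\leq m$ and with no
radiation, satisfies
\begin{equation}
\label{eq:key}
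\theta v(-\tau)\in H^1,\qquad
E\bigl(\theta\,e^{i|x|^2/4\tau}v(-\tau)\bigr)\leq C .
\end{equation}
\end{proposition}

Section \ref{sec:out} uses the future of $v$ to bound the variance of the fast
outgoing part of $v(0)$. Section \ref{sec:h} removes the other distant waves.
Section \ref{sec:pcen} carries the resulting variance bound back to time
$-\tau$. Until $\tau$ is fixed at the end of that section, we assume only that
$\tau\leq1/48$ and that $\tau$ is small enough for Lemma \ref{l:ext}. No
implicit constant depends on $\tau$.

\subsection{Outgoing waves}
\label{sec:out}

Fix a smooth cutoff $\chi$, equal to $0$ for $r\leq2$ and to $1$ for $r\geq3$.
Then $y=\chi w$, regarded as a function on the line, solves
\begin{equation}
\label{eq:y}
(i\pa_t+\pa_r^2)y=\gamma+\Gamma,\qquad \gamma=2\pa_r(\chi'w)-\chi''w,\quad
\Gamma=\chi\Bigl(\frac B{r^2}-U\Bigr)w .
\end{equation}

We first transfer \eqref{eq:NR} to $y$. If $u_k$ is bounded in $L^2(\RR^d)$ and
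$t_k\to+\infty$, then
\begin{equation}
\label{eq:fraun}
e^{-it_k\Delta}u_k\wto0\iff t_k^{d/2}e^{-it_k|x|^2}u_k(2t_kx)\wto0 .
\end{equation}
This holds because, up to a constant, the second sequence is the Fourier
transform of $e^{i|x|^2/4t_k}$ times the first. Apply \eqref{eq:fraun} to
$v(t_k)$ with $d=n$, and use \eqref{eq:flat}. Multiplication by $\chi(2t_kr)$
converges strongly to the identity on $L^2(0,\infty)$. So \eqref{eq:fraun} with
$d=1$ gives $e^{-it_k\pa_r^2}y(t_k)\wto0$. By the Duhamel formula,
\begin{equation}
\label{eq:duh}
y(0)=\lim_{k\to\infty}\,i\int_0^{t_k}e^{-is\pa_r^2}(\gamma+\Gamma)(s)\,ds,
\quad\text{weakly in }L^2(\RR).
\end{equation}

Next we claim that, on the infinite time interval $s\geq0$,
\begin{equation}
\label{eq:Gamma}
\Bigl\|\frac{r\,\Gamma}{1+s}\Bigr\|_{\cN}\lesssim1 .
\end{equation}
Consider the times with $T\leq1+s\leq2T$, where $T\geq1$. There, Corollary
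\ref{c:ext} bounds $\chi w$ in $L^{4/3}_sL^\infty_r$ by $CT^{3/4}$, and mass
conservation bounds it in $L^1_sL^2_r$ by $CT$. Hence \eqref{eq:Usplit} gives
$\|r\Gamma\|_{\cN}\lesssim\kappa^{-n}T^{3/4}+\kappa T$ on this interval. With
$\kappa=T^{-1/(8n)}$, this is $O(T^{1-1/(8n)})$. Dividing by $T$ and summing
over dyadic $T$ yields \eqref{eq:Gamma}.

Let $\phi_j(r)=\phi(2^{-j}r)$ be a smooth dyadic partition of unity on
$(0,\infty)$, with $\supp\phi\subset[1/2,2]$. Let $\sigma$ be smooth, with
$\sigma=1$ on $(-\infty,1]$ and $\sigma=0$ on $[2,\infty)$, and put
\[
P_j=\sigma(2^{-j}D).
\]
Thus $1-P_j$ selects waves that move to the right with frequency at least $2^j$.

\begin{lemma}
\label{l:out}
We have
\begin{equation}
\label{eq:out}
\sum_{j\geq5}4^j\,\|\phi_j(1-P_j)y(0)\|_{L^2}^2\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\phi_j(1-P_j)$ to \eqref{eq:duh}. Let $\Gamma_j$ be the restriction of
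$\Gamma$ to the region $r\geq2^{j-2}(1+s)$. The rest of the source,
$\gamma+\Gamma-\Gamma_j$, is supported at points $r'\leq2^{j-2}(1+s)$. For such
$r'$, for $r\in\supp\phi_j$, and for $\xi\geq2^j$,
\[
r-r'+2s\xi\geq2^{j-2}+s\xi .
\]
So Lemma \ref{l:kernel} applies, with $t=-s$, $L=2^j$, and $d=2^j(1+s)$. The
kernel and its first derivative are $O((2^j(1+s))^{-N})$, for every $N$. Also
$\|w(s)\|_{L^1(2,3)}+\|\Gamma(s)\|_{L^1}$ has bounded integral over each unit
time interval, by \eqref{eq:U} and Corollary \ref{c:ext}. So this part of the
source contributes $O(4^{-j})$ in $L^2$. Applying \eqref{eq:str1} to
$\Gamma_j$, and using weak lower semicontinuity of the norm, we get
\[
\|\phi_j(1-P_j)y(0)\|_{L^2}\lesssim4^{-j}+\|\Gamma_j\|_{\cN}.
\]
Now
\[
2^j\Gamma_j=b_j\,\frac{r\,\Gamma}{1+s},\qquad
b_j=\frac{2^j(1+s)}{r}\,\mathbf 1_{\{r\geq2^{j-2}(1+s)\}},\qquad
\sum_jb_j^2\lesssim1 .
\]
All exponents in the definition of $\cN$ are at most $2$. Hence Minkowski's
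inequality bounds $\sum_j4^j\|\Gamma_j\|_\cN^2$ by
$C\|r\Gamma/(1+s)\|_\cN^2$, and \eqref{eq:Gamma} finishes the proof.
\end{proof}

\subsection{Removing the distant waves}
\label{sec:h}

From now on the time interval is $I=[-\tau,0]$.

\begin{lemma}
\label{l:h}
There exists $h\in C(I,L^2_\pi)$, vanishing for $|x|\leq4$, such that, with
$e=(i\pa_t+\Delta)h$,
\begin{gather}
\|x(v(0)-h(0))\|_{L^2}\lesssim1, \label{eq:h1}\\
\|h\|_{L^\infty_tL^2_x}+\|e\|_{L^\infty_tL^2_x}+\|Je\|_{L^\infty_tL^2_x}
\lesssim1, \label{eq:h2}\\
\|r^{-1}(Jh)^\flat\|_{\cX}\lesssim1. \label{eq:h3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\chi_j(r)=\chi(2^{4-j}r)$. It vanishes for $r\leq2^{j-3}$ and equals $1$
for $r\geq3\cdot2^{j-4}$, so $\chi_j\phi_j=\phi_j$. Define $h$ by the locally
finite sum
\[
h^\flat=\sum_{j\geq5}\chi_jy_j,\qquad y_j(t)=e^{it\pa_r^2}P_j\phi_jy(0).
\]

Since $\phi_jy=\phi_jw$ for $j\geq5$,
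\begin{equation}
\label{eq:f0}
\begin{aligned}
w(0)-h^\flat(0)=\Bigl(1-\sum_{j\geq5}\phi_j\Bigr)w(0)
&+\sum_{j\geq5}\phi_j(1-P_j)y(0)\\
&+\sum_{j\geq5}\chi_j[\phi_j,P_j]y(0).
\end{aligned}
\end{equation}
The first term is supported in $r\leq32$. The product of the second with $r$ is
bounded in $L^2$, by Lemma \ref{l:out}. For the third, note that $\sigma'$ has
compact support, so $x$ times the convolution kernel of $P_j$ equals
$\Psi(2^jx)$, for a fixed Schwartz function $\Psi$. The kernel of
$[\phi_j,P_j]$ is therefore $O(2^{-j}|\Psi(2^j(r-r'))|)$, and it vanishes unless
$|r|\leq2^{j+1}+|r-r'|$. By Schur's test, $r[\phi_j,P_j]$ has norm $O(2^{-j})$
on $L^2$. This proves \eqref{eq:h1}. It also shows that the series for
$h^\flat(0)$ converges in $L^2$, with bounded sum.

Next, let $r\in\supp\chi_j'$ and $r'\in\supp\phi_j$, so that
$r'-r\geq2^{j-2}$. For $t\in I$ and $\xi\leq2^{j+1}$, using $\tau\leq1/48$,
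\[
r'-r+2t\xi\geq2^{j-3}+2|t|(3\cdot2^j-\xi)\gtrsim2^j+|t|(2^j+|\xi|).
\]
By Lemma \ref{l:kernel}, with $L=d=2^j$, it follows that
\begin{equation}
\label{eq:tail}
|\pa_r^ky_j|\lesssim_{k,N}2^{-jN}\quad\text{on } I\times\supp\chi_j' .
\end{equation}
Thus the functions
\[
e_j=(i\pa_t+\pa_r^2)(\chi_jy_j)=2\chi_j'\pa_ry_j+\chi_j''y_j
\]
satisfy $\|e_j\|_{L^\infty_tL^2_r}+\|J_1e_j\|_{L^\infty_tL^2_r}\lesssim2^{-j}$.
By \eqref{eq:str1}, the series for $h^\flat$ converges in $C(I,L^2)\cap\cX$,
and $\|h^\flat\|_\cX\lesssim1$.

We turn to \eqref{eq:h3}. We have
\[
J_1h^\flat=\sum_{j\geq5}\chi_j\,e^{it\pa_r^2}\bigl(ry_j(0)\bigr)
+2it\sum_{j\geq5}\chi_j'y_j ,
\]
and the second sum is bounded in $\cX$, by \eqref{eq:tail}. Put
$c_j=\|\phi_jy(0)\|_{L^2}$, so $\sum c_j^2\lesssim1$. Since $[r,P_j]$ has norm
$O(2^{-j})$, we have $\|ry_j(0)\|_{L^2}\lesssim2^jc_j$. On the shell
$2^k\leq r\leq2^{k+1}$ only the terms with $j\leq k+4$ occur. So on this shell,
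$r^{-1}$ times the first sum has $\cX$ norm at most
\[
C\sum_{5\leq j\leq k+4}2^{j-k}c_j .
\]
These numbers are square summable in $k$, and the $\cX$ norm is dominated by
the $\ell^2$ sum of the norms on the shells. Hence
$\|r^{-1}J_1h^\flat\|_\cX\lesssim1$, and \eqref{eq:Jflat} gives \eqref{eq:h3}.

Finally, $e^\flat=\sum_je_j-Br^{-2}h^\flat$. The bounds just obtained, together
with \eqref{eq:Jflat}, give \eqref{eq:h2}.
\end{proof}

In general $Jh\notin L^2$. However, the weight lost in \eqref{eq:h3} is exactly
the one gained in \eqref{eq:Usplit}. Taking $\kappa=1$ there, we have
\begin{equation}
\label{eq:UJh}
\|U\,(Jh)^\flat\|_{\cN}\lesssim1 .
\end{equation}

\subsection{The pseudoconformal energy of the remainder}
\label{sec:pcen}

Set $f=v-h$. Then $f=v$ for $|x|\leq4$, and
\begin{equation}
\label{eq:f}
(i\pa_t+\Delta)f=-F(v)-e,\qquad
\|f\|_{L^\infty_tL^2_x}+\|Jf(0)\|_{L^2}\lesssim1 .
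\end{equation}
By \eqref{eq:J} and the gauge invariance of $F$, the function $JF(v)$ is
obtained by applying to $Jv$, pointwise, a real-linear map of norm
$O(|v|^{4/n})$. So, once $Jf$ is known to be a function, $JF(v)$ is a sum of two
equivariant terms,
\begin{equation}
\label{eq:JF}
JF(v)=O(U|Jf|)+O(U|Jh|).
\end{equation}

\subsubsection{Qualitative regularity}

We claim that
\begin{equation}
\label{eq:qual}
Jf\in C(I,L^2)\cap L^q(I\times\RR^n).
\end{equation}
No uniform bound is asserted here. Divide $I$ into finitely many intervals on
which $\|v\|_{L^q_{t,x}}$ is small, and work from right to left. Suppose
$Jf(t_0)\in L^2$ at the right endpoint $t_0$ of one of them. On this interval,
$v$ is the limit of the Picard iterates $v^{(k)}$ with data $v(t_0)$, starting
from $v^{(0)}=e^{i(t-t_0)\Delta}v(t_0)$. They are equivariant, bounded in
$L^\infty_tL^2_x$, and small in $L^q_{t,x}$. The functions $f^{(k)}=v^{(k)}-h$
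solve
\[
(i\pa_t+\Delta)f^{(k+1)}=-F(v^{(k)})-e,\qquad f^{(k+1)}(t_0)=f(t_0),
\]
and $f^{(0)}$ solves the same problem without the nonlinear term. The operator
$J$ commutes with $i\pa_t+\Delta$, and \eqref{eq:UJh} and \eqref{eq:JF} hold
with $v^{(k)}$ in place of $v$. So Corollary \ref{c:mixed} and H\"older's
inequality give, inductively,
\[
\|Jf^{(k+1)}\|_{L^\infty_tL^2_x\cap L^q_{t,x}}
\leq C\bigl(1+\|Jf(t_0)\|_{L^2}\bigr)+\tfrac12\|Jf^{(k)}\|_{L^q_{t,x}} .
\]
Hence $Jf\in L^\infty_tL^2_x\cap L^q_{t,x}$ on this interval. Corollary
\ref{c:mixed} then applies to $Jf$ itself, and gives continuity. This proves
\eqref{eq:qual}, and also the identity
\begin{equation}
\label{eq:dJf}
\frac{d}{dt}\|Jf\|_{L^2}^2=2\Re\bigl(iJ(F(v)+e),Jf\bigr).
\end{equation}

\subsubsection{A uniform exterior bound}

Put $z=(Jf)^\flat$ and
\[
\cK=\|Jf(-\tau)\|_{L^2(|x|>1)} .
\]
We apply Lemma \ref{l:ext} to $z$. By \eqref{eq:f} and \eqref{eq:JF},
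$H=(i\pa_t+\pa_r^2)z$ satisfies
\[
|H|\leq C(r^{-2}+U)|z|+CU|(Jh)^\flat|+|(Je)^\flat| .
\]
The last two terms are bounded in $\cN_1$, by \eqref{eq:h2} and \eqref{eq:UJh}.
We have $H\in\cN_1$, by \eqref{eq:qual} and \eqref{eq:embed}. Also
\eqref{eq:Jflat} gives $\|z(t)\|_{H^{-1}(1,2)}\lesssim\|f(t)\|_{L^2}\lesssim1$.
Therefore
\begin{equation}
\label{eq:Z}
\|z\|_{\cX_2}\lesssim1+\cK .
\end{equation}

\subsubsection{The approximate conservation law}

Fix a smooth radial cutoff $0\leq\zeta\leq1$, equal to $1$ for $|x|\leq2$ and
to $0$ for $|x|\geq3$. For $-\tau\leq t<0$, define
\begin{equation}
\label{eq:P}
\cP(t)=\|Jf\|_{L^2}^2-\frac{8t^2}{q}\int\zeta|v|^q\,dx .
\end{equation}

To differentiate the second term, we argue as in \cite{Oz}. On compact
subintervals of $[-\tau,0)$, and for $|x|<4$, \eqref{eq:qual} shows that
$v\in C_tH^1_x\cap L^q_tW^{1,q}_x$. By interpolation, $v\in L^a_tW^{1,b}_x$
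there, with $a=2(n+4)/n$ and $b=2(n+4)/(n+2)$. Since $1/b-1/a<1/n$, the Sobolev
embedding theorem gives $v\in L^a_{t,x}$, that is, $F(v)\in L^2_{t,x}$. If a
subscript $\epsilon$ denotes mollification in $x$, then
\[
\frac{d}{dt}\,\frac1q\int\zeta|v_\epsilon|^q\,dx
=\Re\bigl(i\nabla(\zeta F(v_\epsilon)),\nabla v_\epsilon\bigr)
+\Re\bigl(\zeta F(v_\epsilon),iF(v)_\epsilon\bigr).
\]
As $\epsilon\to0$, both terms converge in $L^1_t$, and the second has limit
zero. So
\[
\frac{d}{dt}\,\frac1q\int\zeta|v|^q\,dx
=\Re\bigl(i\nabla(\zeta F(v)),\nabla v\bigr).
\]
Now expand $J=x+2it\nabla$ and integrate the cross terms by parts. Using
$nq=2n+4$, we get
\[
2\Re\bigl(iJ(\zeta F(v)),Jv\bigr)
=\frac{d}{dt}\Bigl(\frac{8t^2}{q}\int\zeta|v|^q\,dx\Bigr)
-\frac{8t}{q}\int(x\cdot\nabla\zeta)|v|^q\,dx .
\]
On $\supp\zeta$ we have $Jv=Jf$. Subtracting from \eqref{eq:dJf} gives
\begin{equation}
\label{eq:dP}
\cP'(t)=2\Re\bigl(iJ[(1-\zeta)F(v)+e],Jf\bigr)
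-\frac{8t}{q}\int(x\cdot\nabla\zeta)|v|^q\,dx .
\end{equation}

The right side of \eqref{eq:dP} involves only the region $r\geq2$. By
\eqref{eq:JF},
\[
|\cP'|\lesssim\int_2^\infty\Bigl(U|z|^2
+\bigl(U|(Jh)^\flat|+U|w|+|(Je)^\flat|\bigr)|z|+U|w|^2\Bigr)\,dr .
\]
We integrate over $I$. By \eqref{eq:U}, the first term contributes
$O(\tau^{1/2}\|z\|_{\cX_2}^2)$. The coefficient of $|z|$ is bounded in $\cN_2$,
by \eqref{eq:UJh}, Corollary \ref{c:ext}, and \eqref{eq:h2}. The last term
contributes $O(1)$. Moreover,
\[
\limsup_{t\to0^-}\cP(t)\leq\|Jf(0)\|_{L^2}^2\lesssim1 .
\]
In view of \eqref{eq:Z}, we conclude that
\begin{equation}
\label{eq:upper}
\cP(-\tau)\leq C_1\bigl(1+\cK+\tau^{1/2}\cK^2\bigr),
\end{equation}
with $C_1$ independent of $\tau$.

\subsubsection{Proof of Proposition \ref{p:key}}

Let $u=e^{i|x|^2/4\tau}f(-\tau)$. By \eqref{eq:J} and \eqref{eq:qual},
$u\in H^1_\pi$, and
\[
\cP(-\tau)=8\tau^2\Bigl(\frac12\|\nabla u\|_{L^2}^2
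-\frac1q\int\zeta|u|^q\,dx\Bigr),\qquad
\cK\leq2\tau\|\nabla(\tilde\theta u)\|_{L^2}.
\]
Since $\theta^2+\tilde\theta^2=1$,
\[
\|\nabla u\|_{L^2}^2\geq\|\nabla(\theta u)\|_{L^2}^2
+\|\nabla(\tilde\theta u)\|_{L^2}^2-C,\qquad
\zeta\leq\theta^q+C\zeta\tilde\theta^2 .
\]
On $\supp\zeta$ we have $|u|^{4/n}=U(-\tau)$. So \eqref{eq:U} and the radial
Sobolev inequality give
\[
\int\zeta\tilde\theta^2|u|^q\,dx
\lesssim\|U(-\tau)\|_{L^1(1/2,\infty)}\,\sup_r\,r^{n-1}|\tilde\theta u|^2
\lesssim\|\nabla(\tilde\theta u)\|_{L^2}.
\]
By Young's inequality, it follows that
\begin{equation}
\label{eq:lower}
\cP(-\tau)\geq8\tau^2E(\theta u)+2\tau^2\|\nabla(\tilde\theta u)\|_{L^2}^2-C
\geq8\tau^2E(\theta u)+\frac12\cK^2-C .
\end{equation}
Now fix $\tau$ so small that $C_1\tau^{1/2}\leq1/4$. Then \eqref{eq:upper} and
\eqref{eq:lower} give $8\tau^2E(\theta u)\leq C$. Since
$\theta u=\theta e^{i|x|^2/4\tau}v(-\tau)$, this is \eqref{eq:key}.\qed

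\subsection{Vanishing of the energy}
\label{sec:zero}

We now prove part (c) of the Main Theorem. After a time translation, we may
assume that $v$ is defined on $[0,\infty)$, and it suffices to consider $v(0)$.
For $R\geq1$, the solution $R^{n/2}v(R^2(t+\tau),Rx)$ has the same mass as $v$,
and has no radiation. So Proposition \ref{p:key} applies to it, with $\tau$ and
$C$ independent of $R$. Undoing the scaling, we get
\begin{equation}
\label{eq:uR}
E(u_R)\leq\frac{C}{R^2},\qquad
u_R=\theta\Bigl(\frac xR\Bigr)\,e^{i|x|^2/(4\tau R^2)}\,v(0)\in H^1_\pi .
\end{equation}

As $R\to\infty$, $u_R\to v(0)$ in $L^2$. Let $\Pi_N$ be the Fourier projection
onto $|\xi|>N$. The Bernstein and Gagliardo--Nirenberg inequalities give
\[
\|u_R\|_{L^q}^q\lesssim N^2+\|\Pi_Nu_R\|_{L^2}^{4/n}\,\|\nabla u_R\|_{L^2}^2 .
\]
We can fix $N$ so that $\|\Pi_Nu_R\|_{L^2}$ is as small as we wish for all
large $R$. Then $E(u_R)\geq\frac14\|\nabla u_R\|_{L^2}^2-CN^2$, so $u_R$ is
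bounded in $H^1$. Therefore $v(0)\in H^1_\pi$, and $u_R\to v(0)$ weakly in
$H^1$ and strongly in $L^q$. By \eqref{eq:uR},
\begin{equation}
\label{eq:Eneg}
E(v(0))\leq0 .
\end{equation}

It remains to exclude negative energy, which we do by the localized virial
argument of Ogawa and Tsutsumi \cite{OT}. Choose a smooth $\Phi\geq0$ that
vanishes on $[0,1]$, is nondecreasing on $[0,2]$, is at least $1$ on
$[2,\infty)$, equals $2$ for large $r$, and has $\int_0^\infty(2-\Phi)\,dr=0$.
Define $b$ by $b''=2-\Phi$ and $b(0)=b'(0)=0$. Then $b$ is constant for large
$r$, and $0\leq2-b'/r\leq C\Phi$. Put $b_R=R^2b(|x|/R)$ and
$\Phi_R=\Phi(|x|/R)$. The virial identity and energy conservation give
\[
\frac{d^2}{dt^2}\int b_R|v|^2\,dx\leq16E(v(0))-4\int\Phi_R|\pa_rv|^2\,dx
+C\int\Phi_R|v|^q\,dx+\frac{C}{R^2}.
\]
Here we have dropped the angular term, which is nonpositive since $b'/r\leq2$.
By \eqref{eq:U},
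\[
\int\Phi_R|v|^q\,dx\lesssim\frac1R\,\sup_r\,r^{n-1}\Phi_R|v|^2
\lesssim\frac1R\Bigl(\frac1R+\|\Phi_R\pa_rv\|_{L^2}\Bigr).
\]
As $\Phi^2\leq C\Phi$, the second derivative above is at most
$16E(v(0))+CR^{-2}$. But $\int b_R|v|^2\,dx$ is bounded for $t\geq0$, so this
number cannot be negative. Letting $R\to\infty$ gives $E(v(0))\geq0$. With
\eqref{eq:Eneg}, this proves (c).\qed

\medskip

There is a version for finite time blowup. If $v$ is defined on $[t_0,T)$, with
$T<\infty$, its pseudoconformal transform
\begin{equation}
\label{eq:pct}
\tilde v(s,x)=s^{-n/2}e^{i|x|^2/4s}\,v\Bigl(T-\frac1s,\frac xs\Bigr),\qquad
s\geq\frac1{T-t_0},
\end{equation}
is a solution in $L^2_\pi$, with the same mass and the same $L^q_{t,x}$ norm.
Since
\[
s^{n/2}e^{-is|x|^2}\tilde v(s,2sx)=v(T-1/s,2x),
\]
we can combine \eqref{eq:fraun} with (c) to obtain the following.

\begin{corollary}
\label{c:finite}
Let $v$ be a solution in $L^2_\pi$, of any mass, on $[t_0,T)$ with $T<\infty$.
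If $v(t_k)\wto0$ for some sequence $t_k\to T$, then for each $t\in[t_0,T)$ the
function $e^{i|x|^2/4(T-t)}v(t)$ belongs to $H^1_\pi$ and has energy zero.
\end{corollary}

\section{Scattering and Rigidity up to the Vortex Mass}
\label{sec:main}

Here we prove parts (a) and (b) of the Main Theorem. Let $\Lambda(m)$ be the
supremum of $\|v\|_{L^q(I\times\RR^n)}$, over all intervals $I$ and all
solutions in $L^2_\pi$ on $I$ with $\|v\|_{L^2}\leq m$. Set
\begin{equation}
\label{eq:mc}
m_c=\sup\{m\ :\ \Lambda(m)<\infty\}.
\end{equation}
The small data theory and the standing waves show that
$0<m_c\leq\|Q_\pi\|_{L^2}$. We use the following compactness property, which is
the vortex version of a result of Tao, Visan and Zhang \cite{TVZ}. Its proof is
in Appendix \ref{app:cc}. We write $D_\lambda u(x)=\lambda^{-n/2}u(x/\lambda)$.

\begin{lemma}
\label{l:PS}
Let $v_k$ be solutions in $L^2_\pi$ on intervals $I_k\ni0$, with
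$\limsup\|v_k\|_{L^2}\leq m_c$. Suppose that the $L^q_{t,x}$ norms of $v_k$ over
$I_k\cap\{t\geq0\}$ and over $I_k\cap\{t\leq0\}$ both tend to infinity. Then,
along a subsequence, $D_{\lambda_k}^{-1}v_k(0)$ converges in $L^2_\pi$, for
suitable $\lambda_k>0$.
\end{lemma}

\begin{proposition}
\label{p:class}
Let $v$ be a maximal solution in $L^2_\pi$, with $\|v\|_{L^2}\leq m_c$, that
does not scatter forward in time. Then $v$ is given by \eqref{eq:soliton}, or
by \eqref{eq:pc} on $(-\infty,T)$. In particular,
$\|v\|_{L^2}=\|Q_\pi\|_{L^2}$.
\end{proposition}

\begin{proof}
Suppose first that $v$ is defined on $[0,\infty)$. Its $L^q_{t,x}$ norm there is
infinite. Take $t_k\to\infty$ and apply Lemma \ref{l:PS} to $v(t_k+\cdot)$ on
$[-t_k,\infty)$. Along a subsequence, $D_{\lambda_k}^{-1}v(t_k)\to\varphi$ in
$L^2$. The solution with data $\varphi$ exists on some interval $[-c,0]$. By
stability and scaling, $v$ exists on $[t_k-c\lambda_k^2,t_k]$ for large $k$,
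with bounded $L^q_{t,x}$ norm. This interval therefore cannot contain
$[0,t_k]$, and so
\[
c\lambda_k^2\leq t_k .
\]
Thus $\lambda_k/t_k\to0$, and the mass of $t_k^{n/2}v(t_k,2t_kx)$ concentrates
at the origin. By \eqref{eq:fraun}, $v$ has no radiation. Part (c) gives
$v(0)\in H^1_\pi$ and $E(v(0))=0$. Since
$0<\|v\|_{L^2}\leq\|Q_\pi\|_{L^2}$, Lemma \ref{l:zero} and uniqueness show that
$v$ is of the form \eqref{eq:soliton}. Ground states remain ground states under
multiplication by a phase, so a time translation gives the same conclusion
whenever $v$ is forward global.

If the lifespan of $v$ ends at $T<\infty$, then the transform $\tilde v$ in
\eqref{eq:pct} is forward global, and has infinite $L^q_{t,x}$ norm. By the
first case it is a standing wave \eqref{eq:soliton}. Inverting \eqref{eq:pct}
gives \eqref{eq:pc}.
\end{proof}

\begin{proof}[Proof of parts (a) and (b)]
By \eqref{eq:mc}, there are solutions $v_k$ on compact intervals, with
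$\|v_k\|_{L^2}\leq m_c+1/k$ and with $L^q_{t,x}$ norms tending to infinity.
Translate each in time so that $t=0$ divides this norm equally. By Lemma
\ref{l:PS}, after rescaling, a subsequence of $v_k(0)$ converges to some
$\varphi\in L^2_\pi$ with $\|\varphi\|_{L^2}\leq m_c$. By stability, the
solution with data $\varphi$ does not scatter forward. Proposition
\ref{p:class} then gives $\|\varphi\|_{L^2}=\|Q_\pi\|_{L^2}$, and hence
\begin{equation}
\label{eq:final}
m_c=\|Q_\pi\|_{L^2}.
\end{equation}
This is (a).

Given \eqref{eq:final}, Proposition \ref{p:class} lists the solutions of norm
$\|Q_\pi\|_{L^2}$ that fail to scatter forward. For the backward direction,
apply it to $\overline{v(-t)}$, which is a spherical vortex for the conjugate
representation. This gives \eqref{eq:soliton}, or \eqref{eq:pc} on
$(T,\infty)$, and proves (b).
\end{proof}

\begin{remark}
For the solution \eqref{eq:pc}, $\|v(t)\|_{L^q}^q$ is a constant multiple of
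$(t-T)^{-2}$, so it scatters at the infinite end of its lifespan. Thus, up to
the mass of $Q_\pi$, the standing waves are the only solutions in $L^2_\pi$
that scatter in neither direction.
\end{remark}

\appendix
\section{Auxiliary results}
\label{append}

This appendix adapts standard material to $V$-valued, equivariant solutions.

\subsection{Local theory}
\label{app:local}

By a solution on $I$ we mean a function $v\in C(I,L^2)$ that lies in
$L^q_{t,x}$ over compact subintervals and satisfies the Duhamel formula. We use
the facts below; see \cite{Caz} and \cite[\S3]{KV}. They are stated there for
scalar functions. The proofs use only the Strichartz estimates, the identity
$F=\nabla(|\cdot|^q/q)$, gauge invariance, and the bound
$|F(a)-F(b)|\lesssim(|a|+|b|)^{4/n}|a-b|$, so they apply unchanged to
$V$-valued functions.

\begin{enumerate}
\item Each $v_0\in L^2$ determines a unique maximal solution, whose mass is
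conserved. By uniqueness, $L^2_\pi$ is preserved. Data in $H^1$ give solutions
in $C(I,H^1)$, with conserved energy. The transformation \eqref{eq:pct} takes
solutions to solutions.

\item A maximal solution scatters forward if and only if its $L^q_{t,x}$ norm
up to the end of its lifespan is finite. For each $\varphi\in L^2$ there is a
solution near $t=+\infty$ with $e^{-it\Delta}v(t)\to\varphi$. The same holds
backward in time.

\item Small data give global solutions, with
$\|v\|_{L^q_{t,x}}\lesssim\|v_0\|_{L^2}$.

\item (Stability.) Given $K$, there exists $\epsilon>0$ with the following
property. Suppose $\tilde v\in C(I,L^2)$, $t_0\in I$,
\[
\|v_0\|_{L^2}+\|\tilde v\|_{L^\infty_tL^2_x}+\|\tilde v\|_{L^q_{t,x}}\leq K,
\]
and
\[
\|(i\pa_t+\Delta)\tilde v+F(\tilde v)\|_{L^{q'}_{t,x}}
+\|e^{i(t-t_0)\Delta}(v_0-\tilde v(t_0))\|_{L^q_{t,x}}\leq\epsilon,
\]
with norms taken over $I$. Then the solution with $v(t_0)=v_0$ exists on $I$,
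and $\|v\|_{L^q(I\times\RR^n)}\leq K+1$.
\end{enumerate}

\subsection{Compactness at the critical mass}
\label{app:cc}

We prove Lemma \ref{l:PS}, following \cite{TVZ} and \cite[\S\S4--5]{KV}. The
starting point is the inverse Strichartz inequality, which rests on
\cite{Bo,MV,BV}; see \cite[\S4]{KV}. It states the following. Suppose
$\|u_k\|_{L^2}\leq K$ and $\|e^{it\Delta}u_k\|_{L^q_{t,x}}\geq\epsilon$. Then,
along a subsequence, there are parameters $\lambda_k,t_k,x_k,\xi_k$ such that
$\tilde u_k=e^{-it_k\Delta}D_{\lambda_k}^{-1}u_k$ satisfies
\begin{equation}
\label{eq:inv}
e^{-ix\cdot\xi_k}\tilde u_k(x+x_k)\wto\varphi,\qquad
\|\varphi\|_{L^2}\geq c(\epsilon,K)>0 .
\end{equation}
For $V$-valued functions, apply the scalar statement to one component.

If $u_k\in L^2_\pi$, then $x_k$ and $\xi_k$ are bounded. To see this, suppose
that one of them tends to infinity, with limiting direction $\omega_0$. Given
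$N$, transitivity provides $g_1,\dots,g_N\in G$ with $g_i\omega_0$ distinct.
The unitary operators $T_gu(x)=\pi(g)u(g^{-1}x)$ fix $\tilde u_k$. Put
$\varphi_k=e^{i(x-x_k)\cdot\xi_k}\varphi(x-x_k)$. The $N$ functions
$T_{g_i}\varphi_k$ are asymptotically orthogonal, because their centers
$(g_ix_k,g_i\xi_k)$ in phase space separate. The inner product of each with
$\tilde u_k$ tends to $\|\varphi\|_{L^2}^2$. Bessel's inequality gives
$N\|\varphi\|_{L^2}^2\leq K^2$, which fails for large $N$.

So we may take $x_k=\xi_k=0$ in \eqref{eq:inv}, and then $\varphi\in L^2_\pi$.
Subtracting $D_{\lambda_k}e^{it_k\Delta}\varphi$ and repeating, in the usual
way, we obtain a profile decomposition within $L^2_\pi$. Applied to
$u_k=v_k(0)$, it gives, along a subsequence and for each $l$,
\[
v_k(0)=\sum_{j=1}^lD_{\lambda_k^j}e^{it_k^j\Delta}\varphi^j+r_k^l,\qquad
\lim_{l\to\infty}\limsup_{k\to\infty}\|e^{it\Delta}r_k^l\|_{L^q_{t,x}}=0,
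\]
with $\varphi^j\in L^2_\pi$ (possibly zero), and
\begin{equation}
\label{eq:decouple}
\|v_k(0)\|_{L^2}^2=\sum_{j=1}^l\|\varphi^j\|_{L^2}^2+\|r_k^l\|_{L^2}^2+o(1).
\end{equation}
For each $j$, either $t_k^j\equiv0$ or $t_k^j\to\pm\infty$, and for $i\neq j$,
\begin{equation}
\label{eq:orth}
\Bigl|\log\frac{\lambda_k^i}{\lambda_k^j}\Bigr|
+\frac{|t_k^i(\lambda_k^i)^2-t_k^j(\lambda_k^j)^2|}{\lambda_k^i\lambda_k^j}
\longrightarrow\infty .
\end{equation}

Suppose that every $\|\varphi^j\|_{L^2}$ is less than $m_c$. These norms are
square summable, so their supremum is also less than $m_c$. Let $v^j$ be the
solution with $\|v^j(t_k^j)-e^{it_k^j\Delta}\varphi^j\|_{L^2}\to0$. By
\eqref{eq:mc} and the small data bound, $v^j$ is global, and
$\|v^j\|_{L^q_{t,x}}\leq C\|\varphi^j\|_{L^2}$ with $C$ independent of $j$. Put
\[
v_k^j(t)=D_{\lambda_k^j}\,v^j\bigl(t_k^j+t/(\lambda_k^j)^2\bigr),\qquad
\tilde v_k^l=\sum_{j=1}^lv_k^j .
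\]
Approximate each $v^j$ in $L^q_{t,x}$ by a function with compact support. Then
\eqref{eq:orth} shows that $|v_k^i|^{4/n}|v_k^j|\to0$ in $L^{q'}_{t,x}$ for
$i\neq j$. Hence, for fixed $l$,
\[
\limsup_{k\to\infty}\|\tilde v_k^l\|_{L^q_{t,x}}^q
\leq\sum_j\|v^j\|_{L^q_{t,x}}^q\leq C,\qquad
\Bigl\|F(\tilde v_k^l)-\sum_{j=1}^lF(v_k^j)\Bigr\|_{L^{q'}_{t,x}}\to0 .
\]
Also $v_k(0)-\tilde v_k^l(0)-r_k^l\to0$ in $L^2$. By the Strichartz estimates,
$\tilde v_k^l$ is bounded in $L^\infty_tL^2_x$ for large $k$, independently of
$l$. Taking first $l$ and then $k$ large, stability bounds $v_k$ in
$L^q_{t,x}$. This contradicts the hypothesis.

So one profile, say $\varphi^1$, has norm $m_c$, and \eqref{eq:decouple} gives
$r_k^1\to0$ in $L^2$. If $t_k^1\to+\infty$, then $e^{it\Delta}v_k(0)\to0$ in
$L^q([0,\infty)\times\RR^n)$. Stability, with $\tilde v=0$, would then bound
$v_k$ for $t\geq0$, again contradicting the hypothesis. The case
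$t_k^1\to-\infty$ is excluded in the same way. Therefore $t_k^1\equiv0$, and
$D_{\lambda_k^1}^{-1}v_k(0)\to\varphi^1$. This proves Lemma \ref{l:PS}.\qed

\end{document}
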